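\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{No trimer without a dimer: three-body repulsion among one-dimensional bosons with monotone cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite scattering length, the leading interaction among one-dimensional bosons is an emergent three-body force. Numerical examples and third-order perturbation theory suggest that it is repulsive when the pair potential has a repulsive core and an attractive tail. I prove this, at any interaction strength, under one condition on the shape of the potential: its positive part does not increase with distance. The attractive tail is arbitrary. If such a potential binds no dimer, it binds no trimer, and the three-body Hamiltonian is bounded below by an explicit repulsive three-body potential. The condition cannot be dropped, since a hollow core can bind three bosons at the two-body threshold. For a class that contains the Lennard-Jones potential, I exclude bound states of any number of particles. For resonant potentials with exponential decay, I derive the ground state energy of three bosons on a ring from the microscopic Hamiltonian, and find that the effective field theory series holds to all orders in the inverse logarithm of the length. If the range $R$ is finite, the three-body momentum scale obeys the universal bound $Q_*R>21$.
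\end{abstract}
\maketitle

\section{Introduction}
Pair forces generate three-body forces once short distances are eliminated from a quantum problem. This was learnt in nuclear physics \cite{Hammer}, and effective field theory (EFT) has carried the lesson over to cold atoms \cite{Bedaque}. The effective theory fixes the form of the three-body term. Its strength and sign must come from the microscopic interaction.

The sign matters particularly in one dimension, where the three-body term dominates when the two-body scattering length diverges. Three particles on a line then scatter like one particle in a plane, with a coupling that runs logarithmically \cite{Guijarro,Nishida,Drut}. Any attraction binds a trimer. Repulsion instead gives a weakly interacting gas \cite{Pastukhov}, and can stabilise a liquid on the attractive side of the resonance \cite{Morera}.

Valiente \cite{Valiente} diagonalised the three-boson problem on a ring for two resonant pair potentials and fitted the energies to an EFT with three-body repulsion. He concluded that natural potentials with a repulsive core and an attractive tail give a repulsive force and no trimer. Pricoupenko and Petrov \cite{PP2} computed the force to third order in the potential, and found that its sign is usually, but not always, opposite to that of the tail. They also solved a two-channel model, in which both signs occur \cite{PP1}. The rigorous results that I know of do not reach the resonance. The Hall--Post argument \cite{Richard} excludes a trimer for the potential $V$ if $3V/2$ has no dimer, and the dilute-gas expansion of Ref.~\cite{ARS} requires a repulsive potential with finite scattering length. Moreover, trimers without dimers have been found numerically on a line, for two non-interacting bosons and a third particle \cite{Schnurrenberger}.

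Here I give a condition under which the conclusion of Ref.~\cite{Valiente} is a theorem, with no assumption of weak coupling (Theorem~\ref{th1}). I show that a core and a tail alone are not enough (Proposition~\ref{pr1}), and I extend the result to all particle numbers for a smaller class of potentials (Theorem~\ref{th2}). I then prove the finite-size formula used in Ref.~\cite{Valiente} and bound its fitting parameter (Theorem~\ref{th3}). Two tools are standard: the Jastrow transformation \cite{Calogero,Beau} and the vector-field proof of Hardy inequalities \cite{HHLT,Lundholm}. The new ingredient is the vector field in Eq.~(\ref{B}).

\section{Two-body interactions}
I set $\hbar^2/2m=1$, remove the centre of mass, and write
\begin{equation}
H_N=-\sum_{i=1}^N\partial_i^2+\sum_{i<j}V(x_i-x_j),\qquad V=2v,
\end{equation}
with $V$ even. The core is \emph{soft} if $V$ is locally bounded. It is \emph{impenetrable} if $V$ is locally bounded for $|x|>\sigma\ge0$ and wave functions vanish whenever $|x_i-x_j|\le\sigma$. The statement $H_N\ge0$ refers to the quadratic form on smooth, compactly supported functions, with support away from any impenetrable core. These may be taken real. ``No dimer'' means $H_2\ge0$.

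I say that $V$ has a \emph{monotone core} if
\begin{equation}
\max\{V(x),0\}\ \text{is non-increasing in }|x|. \label{core}
\end{equation}
Thus $V$ is positive and non-increasing up to some $x_c$, and $V\le0$ beyond it. Every single-well potential that vanishes at infinity qualifies. So do the two examples computed in Ref.~\cite{Valiente}, which can be written as
\begin{gather}
e^{-\lambda_0x^2}\big[V_1e^{-(\lambda_1-\lambda_0)x^2}-|V_0|\big],\quad\lambda_1>\lambda_0,\nonumber\\
\frac{1}{\cosh x}\Big[V_0-\frac{|V_1|\cosh b\,\cosh^2x}{\cosh^2x+\sinh^2b}\Big].\nonumber
\end{gather}
Each is a positive decreasing function times a decreasing one.

Assume that there is no dimer. For a soft core, let $f$ be the even solution of $f''=vf$ with $f(0)>0$. By Sturm's oscillation theorem, $f>0$. The scattering length is infinite when $f$ is bounded, and I then normalise $f(\infty)=1$. For an impenetrable core and a given trial function, choose $\sigma'>\sigma$ below all interparticle distances on its support, and solve with $f(\sigma')=0$, $f'(\sigma')=1$. Then $f>0$ for $x>\sigma'$, the only region needed. In both cases put
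\begin{equation}
p=f^2,\qquad u=f'/f,\qquad u'+u^2=v .
\end{equation}

\begin{lemma}\label{le1}
Let $V$ have a monotone core and no dimer. On the positive half-line $u\ge0$, and $u$ is non-decreasing up to some $x_*\le\infty$ and non-increasing afterwards. For an impenetrable core $x_*=\sigma'$. For a soft core, with $u_*=\sup u$,
\begin{equation}
u(x)\ge u_*\tanh(u_*x),\qquad 0\le x<x_*. \label{tanh}
\end{equation}
\end{lemma}

\emph{Proof.} Inside the core $f$ is convex, so $f'\ge0$. Outside it $f$ is concave and stays positive, so again $f'\ge0$. Since $pu'=pv-f'^2$, inside the core we have
\begin{equation}
d(pu')=p\,dv\le0 .
\end{equation}
Outside it, $u'=v-u^2\le0$. Hence $u'$ changes sign at most once, from positive to negative. For an impenetrable core, $pu'$ starts at $-1$. For a soft core and $x<y<x_*$, we have $v(x)\ge v(y)\ge u(y)^2$. Therefore $u'\ge u_*^2-u^2$ on $(0,x_*)$. With $u(0)=0$, comparison of solutions gives Eq.~(\ref{tanh}).\eop

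\section{Effective three-body forces}
Write $\psi=F\phi$ with $F=\prod_{i<j}f(|x_i-x_j|)$. Integration by parts gives \cite{Calogero,Beau}
\begin{equation}
\langle\psi|H_N|\psi\rangle=\int F^2\Big[|\nabla\phi|^2+\sum_{i<j<k}W_{ijk}\,\phi^2\Big]. \label{jastrow}
\end{equation}
For an ordered triple with consecutive gaps $a,b>0$, and with $s=a+b$ and $u_a=u(a)$, the three-body term is
\begin{equation}
W=2\,[u_au_b-u_s(u_a+u_b)]. \label{W}
\end{equation}
If $u'+u^2\le v$ holds in place of equality, then Eq.~(\ref{jastrow}) holds with ``$\ge$''.

For $N=3$, I denote the right side of Eq.~(\ref{jastrow}) by $\cE(\phi)$. The relative plane has polar radius $\rho$ and consists of six sectors, one for each ordering. In each sector
\begin{gather}
\rho^2=\tfrac23(a^2+ab+b^2),\qquad d^2r=da\,db/\sqrt3,\nonumber\\
|\nabla\phi|^2=2(\phi_a^2-\phi_a\phi_b+\phi_b^2),\qquad F^2=p_ap_bp_s .
\end{gather}
Subscripts on $\phi$ denote derivatives, and those on $u$ and $p$ denote arguments.

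The sign of $\cE$ is not evident, because $W$ takes both signs. For a soft core, $W=-2u_b^2$ on the whole edge $a=0$. The idea is to move this attraction into the region where $W$ is repulsive, by adding a divergence, and to pay for the move with kinetic energy. Let $\mu=\min(a,b)$ and $M=\max(a,b)$, and define
\begin{gather}
\bar u=\frac1\mu\int_M^{s}u(x)\,dx,\qquad \Theta=1-\frac{p_M}{p_s}=1-e^{-2\mu\bar u},\nonumber\\
B(a,b)=\min\{u_a\Theta,\ 2\bar u\}. \label{B}
\end{gather}

\begin{theorem}\label{th1}
If $V$ has a monotone core and no dimer, then $H_3\ge0$. More precisely,
\begin{equation}
\langle\psi|H_3|\psi\rangle\ge\frac19\int F^2|\nabla\phi|^2+\int U_3\,\psi^2, \label{main}
\end{equation}
where $U_3=\frac13u(M)B(\mu,M)\ge0$.
\end{theorem}

For a soft core with $V\not\equiv0$, we have $u>0$ on $(0,x_c)$. Hence $U_3>0$ almost everywhere near the point of triple coincidence, and the repulsion is strict. No decay of $V$ and no exchange symmetry is needed.

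The proof rests on a differential inequality. With $\theta$ the step function, let
\begin{equation}
\cD=\partial_bB+2(u_b+u_s)B+2u_a[\theta(b-a)u_b-u_s].
\end{equation}

\begin{lemma}\label{le2}
Under the assumptions of Theorem~\ref{th1}, almost everywhere,
\begin{equation}
\cD\ge\begin{cases}B^2,&b<a,\\[2pt] \frac43B^2+\frac13u_bB,&b>a.\end{cases}
\end{equation}
\end{lemma}
This is proved in Appendix~\ref{appA}.

\emph{Proof of Theorem~\ref{th1}.} Let a tilde denote the exchange $a\leftrightarrow b$, and put
\begin{equation}
\mathcal N=\partial_b(F^2B\phi^2)+\partial_a(F^2\tilde B\phi^2).
\end{equation}
The last terms of $\cD$ and $\tilde\cD$ add up to $W$. Therefore
\begin{equation}
W\phi^2+\mathcal N/F^2=(\cD+\tilde\cD)\phi^2+2\phi(B\phi_b+\tilde B\phi_a).
\end{equation}
Take $a<b$. Lemma~\ref{le2} gives $\cD+\tilde\cD\ge\frac43B^2+\tilde B^2+U_3$. After completing two squares, the right side is at least $U_3\phi^2-\phi_a^2-\frac34\phi_b^2$. Next,
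\begin{equation}
\tfrac89|\nabla\phi|^2-\phi_a^2-\tfrac34\phi_b^2=\tfrac79\phi_a^2-\tfrac{16}9\phi_a\phi_b+\tfrac{37}{36}\phi_b^2 ,
\end{equation}
which is non-negative because $\frac79\cdot\frac{37}{36}>(\frac89)^2$. The case $a>b$ is symmetric. So, almost everywhere,
\begin{equation}
F^2\big(\tfrac89|\nabla\phi|^2+W\phi^2\big)+\mathcal N\ge F^2U_3\phi^2. \label{point}
\end{equation}
The integral of $\mathcal N$ over each sector vanishes. For a soft core this is because $B$ is locally Lipschitz in $b$ and $B(a,0)=0$. For an impenetrable core $\phi$ vanishes near the boundary. Summing over the sectors gives Eq.~(\ref{main}).\eop

Condition (\ref{core}) cannot be weakened to a single change of sign.

\begin{proposition}\label{pr1}
There is a bounded potential of finite range, positive for $|x|<1$ and non-positive for $|x|>1$, that has infinite scattering length, no dimer, and a three-boson bound state.
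\end{proposition}

\emph{Proof.} Let $v=\epsilon^{-2}$ for $1-\epsilon<|x|<1$, let $v=-k^2\epsilon^{-2}$ for $1<|x|<1+\epsilon$, and let $v=0$ elsewhere. Choose $k\in(0,\pi/2)$ with $k\tan k=\tanh1$. Then $p$ equals $p_0=\cos^2k/\cosh^21<1$ up to $1-\epsilon$, and rises to $1$ at $1+\epsilon$. The potential is therefore resonant and has no dimer.

For small $\epsilon$ and $a<1/2$, we have $F^2W=-\frac12p_0\,p'(b)\,p'(a+b)$. This is supported within $O(\epsilon)$ of the point $(a,b)=(0,1)$. Its integral over $a$ and $b$ is $-p_0(1-p_0)^2/4$, independently of $\epsilon$. Take $\phi=1$ on a disc of radius $O(\epsilon)$ containing this support, let it fall logarithmically to zero at radius $1/4$, and extend it by permutation symmetry. The kinetic term is $O(1/|\ln\epsilon|)$. Hence $\cE(\phi)<0$ for small $\epsilon$, and there is a trimer.

Finally, add a small positive constant to $V$ on $|x|<1$ and retune $k$ to resonance. The energy of the same trial state $\psi$ stays negative by continuity.\eop

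Theorem~\ref{th1} does not extend to all $N$ without a further condition. Take $v=1$ for $|x|<1$, $v=-4$ for $1<|x|<1+\Delta$, and $v=0$ beyond, with $\Delta=\frac12\arctan(\frac12\tanh1)$. This core is monotone, and the potential is resonant without a dimer. Place $n$ bosons in each of two intervals of length $\Delta/2$ whose centres are $1+\Delta/2$ apart. The energy is $-6n^2+O(n)$, which is negative for large $n$. Impenetrable cores behave differently.

\begin{theorem}\label{th2}
Let the core be impenetrable. Suppose that $x^2V(x)$ is non-increasing up to some $x_1$, and non-decreasing and non-positive beyond $x_1$. If there is no dimer, then $H_N\ge0$ for every $N$.
\end{theorem}

\emph{Proof.} The core is monotone, so $z=xu\ge0$. We have
\begin{equation}
xz'=z-z^2+x^2v,\qquad d(pz')=\frac px\,d(x^2v),
\end{equation}
and $pz'$ starts at $-\sigma'<0$. Thus $z'<0$ up to some $x_2\in[x_1,\infty]$, and $z'\ge0$ afterwards. Put $\hat z(x)=z(\min\{x,x_2\})$ and $\hat u=\hat z/x$. For $x>x_2$,
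\begin{equation}
x^2(\hat u'+\hat u^2)=z(x_2)^2-z(x_2)\le x^2v ,
\end{equation}
because $z'(x_2^+)\ge0$ and $x^2v$ is non-decreasing there. So Eq.~(\ref{jastrow}) holds as a lower bound with $\hat u$ in place of $u$. As $\hat z$ is non-increasing,
\begin{equation}
\hat u_s(\hat u_a+\hat u_b)\le\frac{\hat z_a\hat z_b}{a+b}\Big(\frac1a+\frac1b\Big)=\hat u_a\hat u_b .
\end{equation}
Every $W_{ijk}$ is therefore non-negative.\eop

The borderline case of constant $\hat z$ is the known cancellation of three-body terms for inverse-square forces \cite{Calogero,HHLT}. Theorem~\ref{th2} covers hard cores with a square well, and the potentials $C_nx^{-n}-C_lx^{-l}$ with $n>l>2$ and $C_n,C_l>0$. In particular, one-dimensional Lennard-Jones bosons, studied variationally in Ref.~\cite{Krotscheck}, have a state of negative energy for some $N$ if and only if they have a dimer.

\section{Finite-size scaling in the three-body problem}
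Place three bosons on a ring of length $L$, with $V$ evaluated at the shortest distance between two particles. Following the finite-volume method of Refs.~\cite{Luscher,Beane}, Valiente \cite{Valiente} obtained for a contact three-body force the quantisation condition
\begin{equation}
S(\lambda^2)=-\frac{1}{g_R},\qquad g_R=\frac{\sqrt3}{4\pi\ln(Q_*L/2\pi)}, \label{quant}
\end{equation}
for the energy $4\pi^2\hbar^2\lambda^2/mL^2$. Here, with $\nu=n_1^2+n_1n_2+n_2^2$ and $(n_1,n_2)\in\mathbb Z^2$,
\begin{equation}
S(\lambda^2)=\lim_{n\to\infty}\Big[\sum_{\nu<n^2}\frac1{\nu-\lambda^2}-\frac{4\pi}{\sqrt3}\ln n\Big].
\end{equation}
The function $S$ increases from $-\infty$ to $+\infty$ on $(0,1)$, so Eq.~(\ref{quant}) has exactly one root there. It also has a negative root, the Landau pole of the EFT. The next theorem shows that the microscopic problem selects the positive root.

\begin{theorem}\label{th3}
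Let $V\not\equiv0$ be bounded and exponentially decaying, with a monotone core, infinite scattering length and no dimer. Then there are $a_3>0$ and $\alpha>0$ with the following properties.

(i) On the line there is a zero-energy solution $F\phi_0$ with $\phi_0=\ln(\rho/a_3)+O(\rho^{-\alpha})$, in the root mean square over dyadic annuli.

(ii) Let $\lambda^2\in(0,1)$ solve Eq.~(\ref{quant}) with $Q_*=\sqrt2e^{-\gamma}/a_3$, where $\gamma$ is Euler's constant. As $L\to\infty$, the ground state energy on the ring is
\begin{equation}
E_0=\frac{4\pi^2\hbar^2}{mL^2}\lambda^2+O(L^{-2-\alpha}). \label{E0}
\end{equation}

(iii) If $V(x)=0$ for $|x|>R$, then
\begin{equation}
Q_*R\ge\exp\Big(\frac{2\pi}{\sqrt3P}-\gamma\Big)>21, \label{bound}
\end{equation}
where $0<P\le1$ is given by
\begin{equation}
P=\int_0^\infty\!\!\int_0^\infty p'(x)p'(y)\big[p(x+y)-p(|x-y|)\big]dx\,dy. \label{P}
\end{equation}
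\end{theorem}
The proof is in Appendix~\ref{appB}. Expanding $S=-\lambda^{-2}+\sigma_1+\sigma_2\lambda^2+\dots$ gives the series of Ref.~\cite{Valiente},
\begin{equation}
\lambda^2=g_R-\sigma_1g_R^2+(\sigma_1^2-\sigma_2)g_R^3+\dots
\end{equation}
The error in Eq.~(\ref{E0}) is smaller than every term of this series. The series therefore holds to all orders for the pair Hamiltonian itself, including the two families of Sec.~II when they are tuned exactly to resonance.

The number $P$ has a simple meaning. If three lengths are drawn independently with distribution function $p$, then $P$ is the probability that they form a non-degenerate triangle. Averaging $W$ over the Jastrow state gives the coupling $g_3=3\hbar^2P/2m$. As a check, the weak Yukawa-plus-delta potential of Ref.~\cite{PP2}, with strength $w$, range $\xi$ and $\hbar=m=1$, has $p\simeq1-w\xi e^{-x/\xi}$. Then $P\simeq(w\xi)^3/4$ and $g_3\simeq3w^3\xi^3/8$, which is the third-order result of that work.

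\section{Experimental considerations}
Equation (\ref{bound}) keeps the Landau pole far above the momentum $1/R$, and so outside the domain of the EFT. It also limits the repulsion that finite-range potentials of this class can produce. For example, $L=100R$ implies $g_R<0.024$, however deep the well and however high the core.

These statements concern local, strictly one-dimensional pair forces without dimers. Closed channels \cite{PP1} and virtual transverse excitations \cite{PP2} generate further three-body terms, which can be attractive. A trimer observed at a zero crossing would therefore point to such effects, to deeper dimers, or to a core that is not monotone.

\section{Conclusions}
I have proved that a pair potential with a monotone core cannot bind three identical particles on a line unless it binds two. At resonance the emergent three-body force is strictly repulsive, and for exponentially decaying potentials it determines the ground state energy on a ring to all logarithmic orders. Hollow cores can reverse the conclusion. Three questions remain open. I have not found the sharp exponent in Eq.~(\ref{E0}), nor the smallest $N$ that a soft monotone core can bind without a dimer. I also do not know whether Theorem~\ref{th2} holds for a hard core with an arbitrary attractive tail.

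\appendix
\section{Proof of Lemma \ref{le2}}\label{appA}
First I show that, for all $a$ and $b$,
\begin{equation}
0\le B\le2u_b. \label{B2u}
\end{equation}
There are four cases, each of which uses Lemma~\ref{le1}.
\begin{itemize}
\item If $a<b<x_*$, then $B\le u_a\le u_b$.
\item If $b>a$ and $b\ge x_*$, then $B\le2\bar u\le2u_b$.
\item If $x_*\le b<a$, then $B\le u_a\le u_b$.
\item If $b<a$ and $b<x_*$, then
\[
B\le u_*(1-e^{-2u_*b})\le2u_*\tanh(u_*b)\le2u_b .
\]
\end{itemize}
Where the two entries of the minimum in Eq.~(\ref{B}) coincide, their $b$-derivatives agree almost everywhere. It is therefore enough to treat the two branches separately.

\subsection{The branch $B=u_a\Theta$}
For $b<a$, we have $\partial_b\Theta=2u_s(1-\Theta)$. Substitution gives $\cD=2u_bB$, which is at least $B^2$ by Eq.~(\ref{B2u}).

For $b>a$, we have $\partial_b\Theta=2(u_s-u_b)(1-\Theta)$, and substitution gives $\cD=4u_bB$. By Eq.~(\ref{B2u}),
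\begin{equation}
3u_bB\ge\tfrac43B^2+\tfrac13u_bB, \label{three}
\end{equation}
which proves the claim on this branch.

\subsection{The branch $B=2\bar u<u_a\Theta$}
Here $\bar u>0$. The inequality $1-e^{-t}\le2t/(2+t)$, with $t=2\mu\bar u$, gives
\begin{equation}
\bar u+1/\mu<u_a. \label{gap}
\end{equation}
I also need
\begin{equation}
u_s\le\bar u\le u_M. \label{order}
\end{equation}
If $M\ge x_*$, this is monotonicity. Otherwise $u_M\ge u_a>\bar u$. Since $u$ first rises and then falls, $\bar u\ge\min\{u_M,u_s\}$, and Eq.~(\ref{order}) follows again.

For $b>a$, we have $\partial_bB=2(u_s-u_b)/a$. Equations (\ref{gap}) and (\ref{order}) yield
\begin{align}
\cD&=2(u_a-1/a)(u_b-u_s)+4\bar u(u_b+u_s)\nonumber\\
&\ge2\bar u(3u_b+u_s)\ge3u_bB ,
\end{align}
and Eq.~(\ref{three}) applies.

For $b<a$, we have $\partial_bB=2(u_s-\bar u)/b$, so
\begin{equation}
\cD-B^2=\frac2b(u_s-\bar u)+4\bar u(u_b+u_s-\bar u)-2u_au_s. \label{affine}
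\end{equation}
Lemma~\ref{le1} gives $u_b\ge u_a\tanh(bu_a)$, whether $b<x_*$ or $b\ge x_*$. Also $\tanh y\ge1-1/(2y)$, because $e^{2y}+1\ge4y$. Hence
\begin{equation}
2u_b\ge2u_a-1/b. \label{ub}
\end{equation}
The right side of Eq.~(\ref{affine}) is affine in $u_s\in[0,\bar u]$, so it suffices to check the endpoints. At $u_s=\bar u$ it equals $2\bar u(2u_b-u_a)$. At $u_s=0$ it equals $2\bar u(2u_b-1/b-2\bar u)$. Both are non-negative by Eqs.~(\ref{gap}) and (\ref{ub}), with $\mu=b$.\eop

\section{Proof of Theorem \ref{th3}}\label{appB}
Below, $c$ and $C$ are positive constants independent of $L$, $\|\cdot\|$ is the $L^2$ norm, and $\langle\cdot\rangle_\rho$ is the mean over a circle of radius $\rho$. At resonance $f'(x)=-\int_x^\infty vf$, so $u$ and $1-p$ decay exponentially. Thus
\begin{equation}
c\le F^2\le1,\qquad |W|+B\le Ce^{-c\rho},
\end{equation}
and the integral of $1-F^2$ along any circle about the origin is at most $C$.

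\subsection{Zero-energy state}
Let $X$ be the Hilbert space with norm
\begin{equation}
\|\phi\|_X^2=\int|\nabla\phi|^2+\int_{\rho<1}\phi^2 .
\end{equation}
In two dimensions, compactly supported functions are dense in $X$. Integration along rays shows that
\begin{equation}
\int(1+\rho)^{-3}\phi^2\le C\|\phi\|_X^2. \label{weight}
\end{equation}
So $\cE$ is bounded on $X$. Theorem~\ref{th1}, the strict positivity of $U_3$ near the origin and Poincar\'e's inequality give $\cE(\phi)\ge c\|\phi\|_X^2$.

Fix $\rho_0>0$ and put $\ell=\max\{\ln(\rho/\rho_0),0\}$. For compactly supported $\chi$, the bilinear form $-\cE(\ell,\chi)$ equals
\begin{equation}
J(\chi)=2\pi\langle\chi\rangle_{\rho_0}+\int(1-F^2)\nabla\ell\cdot\nabla\chi-\int F^2W\ell\chi .
\end{equation}
This functional is bounded on $X$. Hence there is a unique $\eta\in X$ with
\begin{equation}
\cE(\eta,\chi)=J(\chi)\quad\text{for all }\chi\in X. \label{eta}
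\end{equation}
Then $\phi_0=\ell+\eta$ is a zero-energy solution. By uniqueness it is permutation symmetric and independent of $\rho_0$.

The decay of $\eta$ follows by hole filling \cite{Widman}. Let $\tau(t)=\int_{\rho>t}|\nabla\eta|^2$, and let $\eta_t$ be the mean of $\eta$ on the annulus $A_t=\{t<\rho<2t\}$. Let $\zeta_t$ be a smooth radial cutoff, equal to $1$ for $\rho<t$ and to $0$ for $\rho>2t$, with $|\nabla\zeta_t|\le C/t$. For $t>\rho_0$, insert $\chi=(1-\zeta_t)(\eta-\eta_t)$ in Eq.~(\ref{eta}). Poincar\'e's inequality on $A_t$ and the bound $\int_{\rho>t}(1-F^2)|\nabla\ell|^2\le C/t$ give
\begin{equation}
\tau(2t)\le C[\tau(t)-\tau(2t)]+Ct^{-1/2}.
\end{equation}
The terms containing $W$ are exponentially small by Eq.~(\ref{weight}). Moving $C\tau(2t)$ to the left and iterating, we find $\tau(t)\le Ct^{-2\alpha}$ for some $\alpha\in(0,1/4)$. Consequently $|\eta_{2t}-\eta_t|\le Ct^{-\alpha}$, and $\eta_t$ has a limit $\eta_\infty$. With $\hat\eta=\eta-\eta_\infty$,
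\begin{equation}
\|\nabla\eta\|_{A_t}+t^{-1}\|\hat\eta\|_{A_t}\le Ct^{-\alpha}. \label{decay}
\end{equation}
This proves (i), with $a_3=\rho_0e^{-\eta_\infty}$.

\subsection{Three-body momentum scale}
If the range is $R$, then $W$ vanishes unless $a,b\le R$. Choose $\rho_0=\sqrt2R$, so that $W\ell=0$. Insert $\chi=\min\{\ell,\ln(t/\rho_0)\}$ in Eq.~(\ref{eta}) and let $t\to\infty$. Since $\langle\eta\rangle_t\to\eta_\infty$ by Eq.~(\ref{decay}), this gives
\begin{equation}
2\pi\eta_\infty=J(\eta)+\int(1-F^2)|\nabla\ell|^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
J(\eta)=\cE(\eta)\ge J(1)^2/\cE(1)=4\pi^2/\cE(1).
\end{equation}
In each sector,
\begin{equation}
2F^2W=p'_ap'_bp_s-p'_ap_bp'_s-p_ap'_bp'_s .
\end{equation}
Use $s$ as an integration variable in the last two terms. They combine to $-\iint p'(x)p'(y)p(|x-y|)$, and summing over the sectors gives $\cE(1)=\sqrt3P$. Thus $P>0$, while $P\le1$ is clear from Eq.~(\ref{P}). We obtain $\ln(\sqrt2R/a_3)\ge2\pi/(\sqrt3P)$. This is (iii), since $e^{2\pi/\sqrt3-\gamma}>21$.

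\subsection{Reduction on the ring}
The ground state is unique and positive, and hence symmetric and translation invariant. It is a function on the torus $\mathbb T$ of gaps modulo $L$. This has area $L^2/\sqrt3$, and I identify it with a hexagonal cell centred at the origin. The cell contains the disc $\rho\le L/3$.

Replace $f$ by a function $f_L$ that interpolates smoothly between $f$ for $|x|<L/20$ and $1$ for $|x|>L/10$. The potential $2f_L''/f_L$ differs uniformly from $V$ by $O(e^{-cL})$, so the ground state energies differ by no more than this. Let $F_L$, $W_L$ and $\cE_L$ be built from $f_L$. On the disc, $F_L$ and $W_L$ equal $F$ and $W$ up to $O(e^{-cL})$. Outside it $W_L=0$. Also $\|1-F_L^2\|\le CL^{1/2}$.

Write $\zeta=\zeta_{L/6}$. Multiply Eq.~(\ref{point}) by $\zeta$ and integrate. The term $\int\zeta\mathcal N$ involves only $B\nabla\zeta$ and $\tilde B\nabla\zeta$, which are exponentially small. Equation (\ref{weight}) also holds on the cell, and absorbs all such errors. So, for large $L$ and with the $X$ norm taken on $\mathbb T$,
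\begin{equation}
\cE_L(\phi)\ge c\|\phi\|_X^2. \label{coer}
\end{equation}

Let $\phi_L>0$ be the ground state of $\cE_L$ with weight $F_L^2$. Denote its energy by $E_L$, and normalise $\|\phi_L\|=L$. The trial function $\min\{\ell,\ln(L/3\rho_0)\}$ shows that $E_L\le C/(L^2\ln L)$. By Eq.~(\ref{coer}) and Poincar\'e's inequality on $\mathbb T$,
\begin{equation}
\|\phi_L\|_X^2\le C/\ln L,\qquad\int\phi_L\ge cL^2. \label{ground}
\end{equation}

\subsection{Matching to the Green's function}
The eigenvalues of $-\nabla^2$ on $\mathbb T$ are $k^2=8\pi^2\nu/L^2$. For $E=8\pi^2\lambda^2/L^2$, define
\begin{equation}
G=-\frac{2\pi\sqrt3}{L^2}\sum_{\mathbf k}\frac{e^{i\mathbf k\cdot\mathbf r}}{k^2-E},
\end{equation}
which solves $(-\nabla^2-E)G=-2\pi\delta$. As $\rho\to0$,
\begin{equation}
G=\ln\frac{\sqrt2\pi e^{\gamma}\rho}{L}-\frac{\sqrt3}{4\pi}S(\lambda^2)+o(1).
\end{equation}
To obtain this, subtract the same sum at energy $-\kappa^2$, evaluate that sum by Poisson summation using $K_0(z)=-\ln(e^\gamma z/2)+o(1)$, and let $\kappa\to\infty$. Equation (\ref{quant}) therefore says that $h=G-\ln(\rho/a_3)$ vanishes at the origin.

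At the root $\lambda^2\sim g_R$, the mean of $G$ is $\bar G=\sqrt3/(4\pi\lambda^2)=\ln L+O(1)$. As a function of $\mathbf r/L$, the difference $G-\bar G$ is a logarithm plus a uniformly $C^1$ function, by elliptic regularity. Hence $\|G-\bar G\|\le CL$. Moreover $|\nabla h|\le C/L$ and $|h|\le C\rho/L$ on the disc, and $|\nabla G|\le C/L$ outside it.

Now put
\begin{equation}
G_0=G+\max\{\ln(\rho_0/\rho),0\},\qquad\Phi=G_0+\zeta\hat\eta .
\end{equation}
Then $\Phi=\phi_0+h$ wherever $\zeta=1$, and
\begin{equation}
\int\nabla G_0\cdot\nabla\chi=E\int G\chi-2\pi\langle\chi\rangle_{\rho_0}.
\end{equation}
Combine this with Eq.~(\ref{eta}) for the test function $\zeta\chi$, and take $\chi=\phi_L$. The circle averages cancel. Up to exponentially small terms,
\begin{align}
(E_L&-E)\int F_L^2\Phi\chi\nonumber\\
={}&\int(1-F_L^2)\big[\nabla\ell\cdot\nabla(\zeta\chi)-\nabla G_0\cdot\nabla\chi\big]\nonumber\\
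&+\int F^2\nabla\zeta\cdot(\hat\eta\nabla\chi-\chi\nabla\eta)\nonumber\\
&+\int F^2W(\Phi-\zeta\phi_0)\chi\nonumber\\
&+E\int(G-F_L^2\Phi)\chi. \label{res}
\end{align}
I bound the four integrals in turn, using $\|\chi\|=L$ and $\|\chi\|_X\le C$.

The first is $O(L^{-1/2})$, because $|\nabla G_0-\zeta\nabla\ell|\le C/L$ and $|\nabla\ell\cdot\nabla\zeta|\le C/L^2$. The second is $O(L^{-\alpha})$ by Eq.~(\ref{decay}). The third is $O(L^{-1})$ by Eq.~(\ref{weight}) and the bound on $h$. For the fourth, $|G_0|\le C\ln L$ and Eq.~(\ref{decay}) give
\begin{equation}
\|G-F_L^2\Phi\|\le C(L^{1/2}\ln L+L^{1-\alpha}).
\end{equation}
Since $E\le C/L^2$, this term is $O(L^{-\alpha})$ as well.

Finally, $\|F_L^2\Phi-\bar G\|\le CL$. Together with Eq.~(\ref{ground}), this shows that the integral on the left of Eq.~(\ref{res}) is at least $cL^2\ln L$. Therefore $|E_L-E|\le CL^{-2-\alpha}$, which proves (ii).\eop

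\end{document}
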